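\documentclass[12pt,a4paper]{article}

\usepackage{amsmath}

\begin{document}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace{0.5cm}
\begin{center}
\begin{Large}
{\bf Top flavour-changing couplings with \\[1mm] any number of quark singlets}
\end{Large}
\end{center}

\begin{abstract}
We show that, for any number of heavy quark singlets of either charge, the
hadronic $Z$ width and the $T$ parameter imply
$\mathrm{Br}(t\to uZ)+\mathrm{Br}(t\to cZ)<2.2\times10^{-5}$. We also prove that
at one loop the meson mixing amplitudes and $Z$ penguins can keep their Standard
Model values for a $Ztq$ coupling arbitrarily close to the limit set by the
diagonal couplings. Two weakly coupled models give
$\mathrm{Br}(t\to cZ)=4.7\times10^{-6}$ and
$\mathrm{Br}(t\to uZ)=2.7\times10^{-6}$, about two and ten times the values
found with one singlet above 1 TeV.
\end{abstract}

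Searches at LHC have reached $\mathrm{Br}(t\to uZ)<6.2\times10^{-5}$ and
$\mathrm{Br}(t\to cZ)<1.3\times10^{-4}$ for left-handed couplings \cite{atlas},
and future colliders will go further. These decays are negligible in the Standard
Model (SM), but arise at tree level if the top quark mixes with vector-like
$\mathrm{SU}(2)_L$ singlets \cite{roadmap}. For one $Q=2/3$ singlet,
flavour-changing neutral (FCN) couplings of order $10^{-2}$ were allowed in 2003
\cite{talk}, and rates up to $10^{-5}$ were found before the present mass limits
\cite{bbn}. Later fits give $\mathrm{Br}(t\to uZ)=(0.5\pm0.9)\times10^{-7}$ for a
mass of 1.2 TeV \cite{alok}, and $\mathrm{Br}(t\to cZ)$ up to about
$2\times10^{-6}$ for 2 TeV \cite{ckkm}. These rates are limited mainly by loop
effects in $B$ physics (see also Ref.~\cite{fox}). With more singlets such
effects may cancel, as was recently explored numerically for the deviations from
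unitarity of the Cabibbo-Kobayashi-Maskawa (CKM) matrix \cite{albergaria}. Here
we bound from both sides the largest top FCN rates in the whole class of singlet
models. We take the $Z$ couplings at tree level and the loop-induced quantities
at one loop, without QCD corrections. All numbers follow from closed formulas,
with $m_t^2/M_W^2=4.1$ in the loops, $s_W^2=0.231$ and $\alpha=1/128$.

With singlets of charges $2/3$ and $-1/3$ the gauge interactions are
\begin{eqnarray}
{\mathcal L}_W & = & -\frac{g}{\sqrt2}\,\bar u_L\gamma^\mu V d_L\,W_\mu^+
+\mathrm{h.c.}\,, \nonumber \\
{\mathcal L}_Z & = & -\frac{g}{2c_W}\left(\bar u_L\gamma^\mu X u_L
-\bar d_L\gamma^\mu X^d d_L-2s_W^2J_\mathrm{EM}^\mu\right)Z_\mu\,.
\end{eqnarray}
Let $v_a$ and $r_i$ be the row vectors formed by the three doublet components of
the up and down mass eigenstates. Then
\begin{equation}
\sum_a v_a^\dagger v_a=\sum_i r_i^\dagger r_i=1\,,\quad
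V_{ai}=v_ar_i^\dagger\,,\quad X_{ab}=v_av_b^\dagger\,,\quad
X^d_{ij}=r_ir_j^\dagger\,.
\label{ec:rows}
\end{equation}
Any vectors with this completeness property, together with any masses, define a
model. Indeed, the rows $v_a$ can be completed to a unitary matrix $\mathcal U$,
and the mass matrix $\mathcal U^\dagger\,\mathrm{diag}(m_a)$ has Yukawa terms in
its first three rows and bare masses in the rest. The Yukawa coupling of the
state $a$ is $y_a=m_a\sqrt{X_{aa}}/(174\ \mathrm{GeV})$. In particular, a
positive semidefinite term of rank $n$ in either sum represents $n$ degenerate
singlets. We call $N^d$ the contribution of the heavy down quarks to the second
sum, and choose the basis in which the $d,s,b$ block of $X^d$ is $1-N^d$. We also
define
\begin{equation}
\delta_a=1-X_{aa}\,,\quad \delta_D=\mathrm{tr}\,N^d\,,\quad
R=|X_{ut}|^2+|X_{ct}|^2\,.
\end{equation}
The branching ratios are $\mathrm{Br}(t\to qZ)=0.46\,|X_{qt}|^2/X_{tt}$ and
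$\mathrm{Br}(t\to qH)=0.13\,|X_{qt}|^2/X_{tt}$, with $q=u,c$. Since $1-X$ is
positive semidefinite, one has the inequality of Ref.~\cite{daam},
\begin{equation}
|X_{qt}|^2\le\delta_q\,\delta_t\,.
\label{ec:schwarz}
\end{equation}

It is convenient to write the known loop results in terms of one matrix function
for each charge. With $x_a=m_a^2/M_W^2$, let
\begin{equation}
f_a(z)=\frac{x_a}{z+x_a}\,,\quad \Sigma=\sum_a v_a^\dagger v_a\,f_a\,,\quad
\Sigma^d=\sum_i r_i^\dagger r_i\,f_i\,.
\end{equation}
Integrals run over $0<z<\infty$ unless otherwise indicated, and we neglect the
masses of the five light quarks. We have
\begin{equation}
L_{ab}\equiv\int f_af_b=\frac{x_ax_b}{x_a-x_b}\ln\frac{x_a}{x_b}\,,\quad
\theta_{ab}\equiv\int(f_a-f_b)^2=x_a+x_b-2L_{ab}\,.
\end{equation}
The quark contribution to the $T$ parameter is $3/(16\pi s_W^2)$ times
\cite{ls}
\[
\sum_{a,i}|V_{ai}|^2\theta_{ai}-\sum_{a<b}|X_{ab}|^2\theta_{ab}
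-\sum_{i<j}|X^d_{ij}|^2\theta_{ij}\,.
\]
Expanding the squares, using Eq.~(\ref{ec:rows}) and subtracting the SM value,
\begin{equation}
T=\frac{3}{16\pi s_W^2}\,\hat T=0.258\,\hat T\,,\quad
\hat T=\int\mathrm{tr}\,(\Sigma-\Sigma^d)^2-x_t\,.
\label{ec:T}
\end{equation}
For $i\neq j$, put $\lambda_a=V_{ai}^*V_{aj}$. The box amplitude for $K$, $B_d$
or $B_s$ mixing is $S_{ij}=\sum_{ab}\lambda_a\lambda_bS_0(x_a,x_b)$ \cite{il}.
The gauge-invariant $Z$ penguin amplitude for decays to charged leptons is
\cite{nardi}
\[
Y_{ij}=\sum_a\lambda_aY_0(x_a)
+\frac18\sum_{a,b}V_{ai}^*(X-1)_{ab}V_{bj}L_{ab}\,,
\]
to which down singlets add a tree-level term \cite{bb}. Partial fractions show
that the Inami-Lim functions are
\[
S_0(x_a,x_b)=\int wf_af_b\,,\quad
8Y_0(x_a)=x_a+\int\frac{3zf_a}{(1+z)^2}\,,\quad
w=\frac{z^2+8z+4}{4(1+z)^2}>\frac14\,.
\]
Therefore
\begin{equation}
S_{ij}=\int w\,(\Sigma_{ij})^2\,,\quad
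Y_{ij}=\frac18\int\left[\Sigma^2+\frac{3z\,\Sigma}{(1+z)^2}\right]_{ij}
+\frac{\pi s_W^2}{\alpha}\,N^d_{ij}\,.
\label{ec:SY}
\end{equation}
Whenever we use these two expressions $N^d$ will be of one-loop size, so that
its other effects are of higher order. Finally, Higgs doublet exchange, which
gives the limit $w\to1/4$ of the box, generates an $\mathrm{SU}(2)_L$-invariant
operator \cite{ilw} and thus contributes to $D$ mixing. For $X_{uc}=0$, and to
leading order in $v^2$ over the heavy masses squared, this contribution equals
that of a tree-level coupling $X_{uc}^\mathrm{eff}$ given by
\begin{equation}
(X_{uc}^\mathrm{eff})^2=\frac{\alpha}{16\pi s_W^2}
\int\big(v_u\Sigma\,v_c^\dagger\big)^2\,.
\label{ec:D}
\end{equation}

Our first result is an upper limit which uses no flavour data. Singlets of both
charges reduce the hadronic $Z$ width. To first order, the relative decrease is
\begin{equation}
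\Delta_Z=\frac{|g_L^u|(\delta_u+\delta_c)+|g_L^d|\,\delta_D}
{\sum_{u,c,d,s,b}(g_L^2+g_R^2)}=0.41\,(\delta_u+\delta_c)+0.50\,\delta_D\,,
\end{equation}
with $g_{L,R}$ the SM couplings. The measurement $R_\ell=20.767\pm0.025$ is to be
compared with the prediction $20.75$ \cite{deblas}. The value
$M_W=80.361\pm0.008$ GeV \cite{hs} is to be compared with
$(80.356+0.44\,T)$ GeV, where we neglect the small contributions of singlets to
the other oblique parameters. We adopt the corresponding limits, of about
$2\sigma$,
\begin{equation}
\Delta_Z\le2\times10^{-3}\,,\quad T\le0.06\,.
\label{ec:limits}
\end{equation}
In view of the direct searches \cite{mass}, we assume that all $Q=2/3$ singlets
have $x_a\ge x_M=250$, that is, masses above 1.27 TeV. {\it Then, for any number
of singlets of either charge, $R<4.5\times10^{-5}$ and}
\begin{equation}
\sum_{q=u,c}\mathrm{Br}(t\to qZ)<2.2\times10^{-5}\,,\quad
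\sum_{q=u,c}\mathrm{Br}(t\to qH)<6\times10^{-6}\,.
\label{ec:upper}
\end{equation}

The difficulty is that down singlets can lower $T$ and so allow a larger
$\delta_t$. We will see that they use up too much of $\Delta_Z$ for this to
increase $R$ appreciably. Let $e$ be a unit row vector orthogonal to $v_u$ and
$v_c$. The heavy up quarks carry a weight $1-|v_te^\dagger|^2\ge\delta_t$ along
$e$, and $f_a$ grows with $x_a$. Hence
\[
e\Sigma e^\dagger\ge F\equiv f_t+\delta_t(f_M-f_t)\,,\quad
e\Sigma^de^\dagger\le\delta_D\,.
\]
Keeping only this matrix element in Eq.~(\ref{ec:T}) gives
$\hat T+x_t\ge\int[\max(F-\delta_D,0)]^2$. The integral increases with
$\delta_t$, so the bound that follows also holds with $\delta_t$ replaced by any
smaller value. We bound the integrand from below by $F^2-2\delta_DF$ for
$z<x_t(e^k-1)$, and by zero beyond this point. Since $F\le A/(z+x_t)$, with
$A=x_t+\delta_tx_M$, we obtain for any $k>0$
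\begin{equation}
\hat T\ge2\,(L_{tM}-x_t)\,\delta_t+\theta_{tM}\,\delta_t^2
-\frac{A^2e^{-k}}{x_t}-2k\,\delta_DA\,.
\label{ec:Tbound}
\end{equation}
Here $L_{tM}-x_t=13.03$ and $\theta_{tM}=219.8$, and we take $k=6.5$.

The limit on $\Delta_Z$ requires $\delta_D\le4\times10^{-3}$, and at equality
$R=0$. Otherwise we write $\delta_D=4\times10^{-3}\,(1-1/\xi)$ with $\xi\ge1$, so
that $\delta_u+\delta_c\le4.88\times10^{-3}/\xi$. If $\delta_t\ge0.0092\,\xi$,
Eq.~(\ref{ec:Tbound}) gives
\begin{eqnarray}
\hat T & \ge & 0.1133\,\xi+0.0167\,\xi^2+\frac{0.2132}{\xi}-0.0998 \nonumber \\
& \ge & 0.1467\,\xi+\frac{0.2132}{\xi}-0.1165\;\ge\;0.237\,,
\end{eqnarray}
where we have used $\xi^2\ge2\xi-1$ and the inequality between arithmetic and
geometric means. This implies $T>0.06$. Thus $\delta_t<0.0092\,\xi$, and from
Eq.~(\ref{ec:schwarz}) we get
$R\le\delta_t(\delta_u+\delta_c)<4.5\times10^{-5}$. In addition,
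Eq.~(\ref{ec:Tbound}) gives $\hat T>0.32$ for $\delta_t=0.03$ and any allowed
$\delta_D$. Hence $X_{tt}>0.97$, and Eq.~(\ref{ec:upper}) follows.

One might expect meson mixing and $Z$ penguins to strengthen
Eq.~(\ref{ec:schwarz}), as they do for one singlet. Our second result is that
they do not. {\it Let $v_u$, $v_c$, $v_t$ be given, with $v_{us}v_{cs}^*\neq0$
and $\delta_u,\delta_c,\delta_t>0$. Assume that their only FCN coupling is
$X_{qt}$, for $q=u$ or $q=c$, and that $|X_{qt}|^2<\delta_q\delta_t$. Then there
is a model with these vectors, at most six $Q=2/3$ singlets heavier than any
given mass and at most two $Q=-1/3$ singlets, in which the three amplitudes
$S_{ij}$ and the three $Y_{ij}$ take any prescribed values and
Eq.~(\ref{ec:D}) vanishes.} In particular, these amplitudes can all be the SM
ones.

To prove it, let $V_0$ be the $3\times3$ matrix with rows $v_u,v_c,v_t$. The
matrix $N_0=1-V_0^\dagger V_0$ has the same eigenvalues as $1-V_0V_0^\dagger$,
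so it is positive definite. Assigning it to three singlets with a common heavy
mass $x_1$ gives a function $\Sigma^0$. We now move positive semidefinite parts
$N_2$ and $N_3$ of $N_0$ to larger masses $x_2$ and $x_3=10\,x_2$. This leaves
$v_u,v_c,v_t$ unchanged, and gives
\begin{equation}
\Sigma=\Sigma^0+N_2h_2+N_3h_3\,,\quad h_{2,3}=f_{2,3}-f_1\,.
\end{equation}
We take $N_2=O+\beta_2P_s+\mu\,1$ and $N_3=\beta_3P_s$. Here $O$ is hermitian
with zero diagonal, $P_s$ is the projector on the $s$ direction, and
$\beta_2,\beta_3,\mu$ are real.

The boxes depend only on $O$. If $\Delta S_{ij}$ is the amplitude given by
$\Sigma^0$ minus the prescribed one, we need
\begin{equation}
O_{ij}^2\int wh_2^2+2\,O_{ij}\int w\,\Sigma^0_{ij}h_2+\Delta S_{ij}=0\,.
\label{ec:quad}
\end{equation}
The product of the two complex roots is $\Delta S_{ij}/\int wh_2^2$. Since
$w>1/4$, one of them satisfies $|O_{ij}|^2\le4|\Delta S_{ij}|/\theta_{12}$, and
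we choose it.

For $D$ mixing, notice that $X_{uc}=0$ and $X_{ua}X_{ac}=0$ for $a=u,c,t$.
Therefore $v_u\Sigma^0v_c^\dagger=0$, and the term in $\mu$ does not contribute
either. Write $p=v_{us}v_{cs}^*$ and $v_uOv_c^\dagger=p\,(\omega_1+i\omega_2)$.
Decompose $h_3=\eta h_2+h_\perp$, with $\int h_2h_\perp=0$, and set
\begin{equation}
\beta_3=|\omega_2|\left(\frac{\int h_2^2}{\int h_\perp^2}\right)^{1/2},\quad
\beta_2=-\omega_1-\eta\,\beta_3\,.
\end{equation}
Then $v_u\Sigma v_c^\dagger=p\,(i\omega_2h_2+\beta_3h_\perp)$, whose square
integrates to zero.

Next we take $\mu$ to be minus the lowest eigenvalue of $O+\beta_2P_s$. Now $N_2$
and $N_3$ are positive semidefinite, of ranks at most two and one. For
$x_2\to\infty$, $\eta$ and $(\int h_2^2/\int h_\perp^2)^{1/2}$ tend to $2.56$ and
$0.54$, while $\theta_{12}/x_2\to1$. Both matrices are therefore of order
$x_2^{-1/2}$, and $N_1=N_0-N_2-N_3$ is positive definite for $x_2$ large enough,
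as required.

Lastly, the prescribed $Y_{ij}$ fix the off-diagonal entries of $N^d$ through
Eq.~(\ref{ec:SY}), and these are of one-loop size. Adding the multiple of the
identity which brings the lowest eigenvalue to zero gives $N^d\ge0$, of rank at
most two. This completes the proof.

The construction has a cost in other observables. The down singlets contribute to
$\Delta_Z$, and for large $x_2$ Eq.~(\ref{ec:T}) increases by at most a constant
times $\sum|\Delta S_{ij}|$. Moreover, the Yukawa couplings of the heaviest
states grow as $x_2^{1/4}$, so $x_2$ cannot be too large if the one-loop formulas
are to be reliable. We therefore give two explicit models which are weakly
coupled and satisfy Eq.~(\ref{ec:limits}). Neither needs $N_3$.

Let $U$ be the unitary CKM matrix of the SM, with $|U_{td}|=0.0086$ and
$|U_{ts}|=0.0411$. We take
\begin{equation}
v_q=\sqrt{1-\delta}\;U_q\quad(q=u,c)\,,\qquad v_{tj}=c_j\,U_{tj}\,,\qquad
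\delta=1.8\times10^{-3}\,,
\end{equation}
with $c_j>0$. Then $X_{uc}=0$, and $\delta_u=\delta_c=\delta$ agrees with the
measured unitarity deficit of the first row, $(1.6\pm0.7)\times10^{-3}$
\cite{albergaria}. The top couplings are
\begin{equation}
\delta_t=1-\sum_jc_j^2|U_{tj}|^2\,,\quad
X_{qt}=\sqrt{1-\delta}\,\sum_jc_j\,U_{qj}U_{tj}^*\,,
\end{equation}
and $N_0\ge0$ is equivalent to $R\le\delta\,\delta_t$. For $i\neq j$,
tree-level data determine
$\hat\lambda_{ij}=-\lambda_u-\lambda_c=(1-\delta)U_{ti}^*U_{tj}$. The SM
amplitudes are $\hat\lambda_{ij}^2S_0(x_t,x_t)$ and $\hat\lambda_{ij}Y_0(x_t)$,
with $S_0=2.306$ and $Y_0=0.942$. We trade the $c_j$ for
$\sigma_{ij}=c_ic_j/(1-\delta)-1$, and put $O_{ij}=\zeta_{ij}\hat\lambda_{ij}$
and $\beta_2=0$. With $h_1=f_1-f_t$ and
$\Pi=\delta\,1+(1-\delta)U_t^\dagger U_t$, we have
\begin{equation}
\Sigma=\Pi f_t+N_0h_1+N_2h_2\,,\quad
\Sigma_{ij}=\hat\lambda_{ij}\,(f_t-\sigma_{ij}h_1+\zeta_{ij}h_2)\,.
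\label{ec:models}
\end{equation}
The parameters and predictions are collected in Table~\ref{tab:1}.

\begin{table}[htb]
\begin{center}
\begin{tabular}{lcc}
\hline
 & Model I & Model II \\
\hline
$Q=2/3$ singlets & 2 at 1.9 TeV & 3 at 1.6 TeV, 2 at 10 TeV \\
$Q=-1/3$ singlets & 2 & 2 \\
$\sigma_{db}$, $\sigma_{sb}$, $\sigma_{ds}$ & 0, 0.0749, 0.0796 &
0.290, 0, 0.295 \\
$\zeta_{db}$ & 0 & $0.0228+0.0327\,i$ \\
$\zeta_{ds}$ & 0 & $0.0232+0.0335\,i$ \\
$\delta_t$ & $5.9\times10^{-3}$ & $5.6\times10^{-3}$ \\
$\delta_D$ & $3.8\times10^{-4}$ & $2.7\times10^{-4}$ \\
Largest new Yukawa coupling & 0.95 & 1.5 \\
$T$ & 0.058 & 0.054 \\
$\Delta_Z$ & $1.7\times10^{-3}$ & $1.6\times10^{-3}$ \\
\hline
$|X_{ut}|$ & $7.0\times10^{-4}$ & $2.43\times10^{-3}$ \\
$|X_{ct}|$ & $3.18\times10^{-3}$ & $7.1\times10^{-4}$ \\
$\mathrm{Br}(t\to uZ)$ & $2.3\times10^{-7}$ & $2.7\times10^{-6}$ \\
$\mathrm{Br}(t\to cZ)$ & $4.7\times10^{-6}$ & $2.4\times10^{-7}$ \\
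\hline
\end{tabular}
\end{center}
\caption{Parameters and predictions of the two models. In both of them
$\zeta_{sb}=0$, $|V_{tb}|=0.996$, and the down singlets are taken near 2 TeV.
\label{tab:1}}
\end{table}

Model I has $x_1=550$ and $N_2=0$. In this case $\int wf_th_1=4.964$ and
$\int wh_1^2=132.5$, so a box takes its SM value if
\begin{equation}
132.5\,\sigma^2-9.927\,\sigma=0\,.
\end{equation}
A partial cancellation in $B_s$ mixing was noticed in Ref.~\cite{ckkm}. Here we
make it exact by placing $\sigma_{sb}$ at the second root, $\sigma=0.0749$, while
$\sigma_{db}$ stays at the first. We fix $\sigma_{ds}$ by $R=\delta\,\delta_t$,
so that $N_0$ has rank two and $R$ is maximal for the given diagonal couplings.
The kaon box $S_{ds}$ then exceeds its SM value by only 2\%.

Model II has $x_1=400$ and $x_2=16000$. The condition for a SM box,
Eq.~(\ref{ec:quad}), becomes
\begin{equation}
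95.22\,\sigma^2-9.269\,\sigma+2\,\zeta\,(3.79-275.9\,\sigma)+3346\,\zeta^2=0\,,
\end{equation}
and it holds for the three pairs in Table~\ref{tab:1}. The eigenvalues of $O$ are
$0$ and $\pm\mu$, with $\mu=3.4\times10^{-4}$. In units of $10^{-3}$, $N_1$ has
diagonal entries $(1.41,\,1.45,\,5.31)$, and off-diagonal entries of moduli
$2.70$ ($db$), $0.11$ ($ds$) and $0$ ($sb$). It is positive definite because
$1.41>2.70^2/5.31+0.11^2/1.45=1.38$.

The $T$ parameter follows from Eqs.~(\ref{ec:T}) and (\ref{ec:models}), with
$\mathrm{tr}\,\Pi N_0\simeq\delta_t$ and
$\mathrm{tr}\,N_0^2=2\delta^2+\delta_t^2+2R$. In model I, $\int f_th_1=16.14$ and
$\int h_1^2=514$ give $\hat T=0.191+0.032$. In model II these integrals are
$14.87$ and $366$, and give $0.167+0.019$. To this we add
\[
2\,\mathrm{tr}(\Pi N_2)\int f_th_2+2\,\mathrm{tr}(N_0N_2)\int h_1h_2
+\mathrm{tr}\,N_2^2\int h_2^2=0.010+0.005+0.008\,,
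\]
where the integrals are $14.9$, $1098$ and $13373$. The down singlets slightly
lower $T$, and we have omitted this effect.

For the penguins with $i=d,s$, the loop part of Eq.~(\ref{ec:SY}) is, up to terms
suppressed by $\delta$ or $|U_{ts}|^2$,
\begin{equation}
Y_{ib}=\frac{\hat\lambda_{ib}}{8}\int(f_t-\sigma_{ib}h_1+\zeta_{ib}h_2)
\left[f_t+(\delta+\delta_t)h_1+2\mu h_2+\frac{3z}{(1+z)^2}\right].
\end{equation}
Relative to the SM, $Y_{sb}$ changes by $-0.31$ in model I, and $Y_{db}$ by
$-1.0+0.2\,i$ in model II. The first shift alone would halve the $B_s\to\mu^+\mu^-$
rate, so this root is not viable with the degenerate up singlets only. The shifts
are cancelled by $|N^d_{sb}|=1.3\times10^{-4}$ and $|N^d_{db}|=0.9\times10^{-4}$,
respectively. The other two penguins are restored by much smaller entries, and
$\delta_D$ is close to three times the largest one. These mixings hardly affect
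the boxes. For instance, tree-level $Z$ exchange adds
$(4\pi s_W^2/\alpha)(N^d_{ij})^2$ to $S_{ij}$, which is 0.2\% of the $B_s$
amplitude in model I and 2\% of the $B_d$ amplitude in model II. The $Zb\bar b$
vertex correction raises $\Delta_Z$ by about $2\times10^{-4}$, and both models
remain within Eq.~(\ref{ec:limits}).

The remaining flavour effects are small. For $D$ mixing we have
\[
v_u\Sigma v_c^\dagger=-X_{ut}X_{tc}\,h_1+v_uOv_c^\dagger\,h_2\,.
\]
In model II, the unitarity of $U$ and $\zeta_{db}\simeq\zeta_{ds}$ keep
$|v_uOv_c^\dagger|$ below $1.1\times10^{-6}$. In both models Eq.~(\ref{ec:D})
gives $|X_{uc}^\mathrm{eff}|<5\times10^{-6}$, to be compared with the limit
$1.6\times10^{-4}$ \cite{albergaria}. Restoring the charm mass, the charm-top
term of $\varepsilon_K$ decreases by about 2\% in model I and 5\% in model II.
The total change in $\varepsilon_K$ is below 3\%, against a SM uncertainty of 8\%
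\cite{bgs}. The $s\to d\nu\bar\nu$ amplitude, which differs from $Y_{ds}$ by a
box, changes by 1\% and 4\%. Photon and gluon penguins are not cancelled. The
dipole coefficient at the weak scale shifts by $\Delta C_7\simeq0.14\,\sigma_{ib}$,
where $0.14$ is half the change of the Inami-Lim dipole function between $x_t$
and $x_1$. With $\Delta\mathrm{Br}/\mathrm{Br}\simeq-2.4\,\Delta C_7$
\cite{misiak}, this lowers the $b\to s\gamma$ rate by about 3\% in model I and
the $b\to d\gamma$ rate by about 10\% in model II. Both changes are within
present errors, and they offer a test of these models.

In summary, top FCN decays in singlet models stay below
$\mathrm{Br}(t\to qZ)=2.2\times10^{-5}$ whatever the number of singlets, so a
larger signal would point to other new physics. The lower limits on the
attainable rates rise to $4.7\times10^{-6}$ for $t\to cZ$ and $2.7\times10^{-6}$
for $t\to uZ$, because the bounds from meson mixing and $Z$ penguins obtained
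with one singlet do not extend to the general case. Our examples require
cancellations and an alignment of the first two generations, they lie near the
edge of Eq.~(\ref{ec:limits}), and we have not made a global fit. The exact
maxima, which lie between these rates and the upper bound, remain to be
determined.

\end{document}
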